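# The sharp spectral gap on Alexandrov spaces via the gradient profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Qian, Zhang and Zhu on the sharp spectral gap of Alexandrov spaces with Ricci curvature bounded below. For an eigenfunction $f$, let $\psi(t)$ be the largest value of $|\nabla f|$ at level $t$. Bochner's inequality implies that the solution of $v'=\psi(v)$ is a Neumann eigenfunction of a weighted interval. The eigenvalue and the curvature-dimension bound are unchanged, and the length of the interval is at most the diameter. An elementary argument on the interval finishes the proof.

## 1. Introduction

Let $M$ be a compact $n$-dimensional Alexandrov space without boundary, with $n\ge2$ and diameter $D$. Assume that $\mathrm{Ric}(M)\ge R:=(n-1)K$ in the sense of Zhang–Zhu [ZZ1], where $K\in\mathbb R$. Integrals over $M$ are taken with respect to Hausdorff measure, and

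$$\lambda_1(M)=\inf\left\{\frac{\int|\nabla f|^2}{\int f^2}:\ f\in \mathrm{Lip}(M)\setminus\{0\},\ \int f=0\right\}.$$

Let $J$ solve $J''+KJ=0$ with $J(0)=1$ and $J'(0)=0$, and put $T_K=-J'/J$. Thus $T_K(r)=\sqrt K\tan(\sqrt K r)$ for $K\ge0$, and $T_K(r)=-\sqrt{-K}\tanh(\sqrt{-K}r)$ for $K<0$. Let $\mu=\lambda_1(K,n,D)$ be the first nonzero eigenvalue of

$$w''-(n-1)T_Kw'=-\mu w\quad\text{on }(-D/2,D/2),\qquad w'(\pm D/2)=0. \tag{1}$$

If $K>0$, then $D\le\pi/\sqrt K$ by the Bonnet–Myers theorem. In the case of equality, $\mu=nK$ and $w(r)=\sin(\sqrt Kr)$.

**Theorem 1** ([QZZ, Theorem 1.2]). $\ \lambda_1(M)\ge\lambda_1(K,n,D)$.

### Previous proofs

On smooth manifolds, the theorem contains the estimates of Lichnerowicz and Zhong–Yang. It is due to Kröger [Kr], Chen–Wang [CW] and Bakry–Qian [BQ]. The simplest smooth proof is the two-point argument of Andrews–Clutterbuck [AC], put in elliptic form by Zhang–Wang [ZW] following Ni [Ni]. It uses second derivatives and the second variation of length at a maximizing pair of points. On an Alexandrov space these points may be singular, and I know of no version of that proof in this setting.

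I know of two approaches that do cover Alexandrov spaces. The first is that of Qian–Zhang–Zhu [QZZ], extended to $\mathrm{RCD}^*$ spaces by Jiang–Zhang [JZ]. Starting from Bochner's inequality, it needs four steps:

1. A gradient comparison with model eigenfunctions. This uses an auxiliary solution of two Riccati inequalities and a Sobolev inequality.
2. A comparison of maxima. This uses a mean value inequality, volume comparison and a perturbation of the dimension.
3. The existence of a model eigenfunction with the same eigenvalue and range as $f$.
4. The theorem of Bakry–Qian that the symmetric model interval has the least eigenvalue.

The second is that of Cavalletti–Mondino [CM], which covers more spaces and more inequalities. It uses $L^1$ optimal transport to disintegrate the measure along geodesics, shows that the conditional measures inherit the curvature-dimension condition, and then applies a one-dimensional comparison.

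### What is new

The contribution of this paper is the proof. Its core is a direct construction of the following one-dimensional problem from the eigenfunction itself.

**Proposition 2.** *Let $\lambda>0$ be an eigenvalue of $-\Delta$ on $M$. There exist $L\in(0,D]$, $v\in C^1[0,L]$ and $T\in BV_{\rm loc}(0,L)$ such that $v'$ is positive and locally Lipschitz on $(0,L)$, and*

$$v''-(n-1)Tv'=-\lambda v\ \text{ a.e.},\qquad v'(0)=v'(L)=0, \tag{2}$$

$$dT\ge(K+T^2)\,ds\quad\text{as measures on }(0,L). \tag{3}$$

Inequality (3) is the curvature-dimension condition $\mathrm{CD}(R,n)$ for the operator in (2). Theorem 1 follows by combining Proposition 2 with an elementary fact.

**Proposition 3.** *If $\lambda,L,v,T$ have the properties listed in Proposition 2, then $\lambda\ge\lambda_1(K,n,D)$.*

Both propositions are proved in full in §§3–5. Since the interval is built from $f$, no model has to be fitted to $f$, and steps 2 and 3 disappear. Step 1 is replaced by a computation at a single level of $f$, and step 4 by a second derivative test. No disintegration of the measure is needed.

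Several ingredients are borrowed. Bounding $|\nabla f|$ by a function of $f$ and integrating goes back to Li–Yau [LY1] and Kröger [Kr]. Improving Bochner's inequality by applying it to functions of $f$ is a device of [BQ]. Viscosity inequalities are known for other extremal profiles, such as the isoperimetric profile [NW] and the modulus of continuity [LW]. Our proof of Proposition 3 is the argument of [AC, Ni, ZW], carried out on an interval.

## 2. Background

Let $\Delta$ be the generator of the canonical Dirichlet form $\int\langle\nabla u,\nabla \zeta\rangle$ on $W^{1,2}=W^{1,2}(M)$. For $W\in W^{1,2}$ and $g\in L^1$, the inequality $\Delta W\ge g$ means that

$$-\int\langle\nabla W,\nabla\zeta\rangle\ge\int g\zeta\qquad\text{for all bounded }\zeta\in W^{1,2}\text{ with }\zeta\ge0 .$$

Such an inequality may be multiplied by a positive Lipschitz function. We use three standard facts, which also underlie [QZZ].

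**(A) Calculus** [KMS]. The usual chain and product rules hold. A Lipschitz function with $|\nabla u|\le1$ a.e. is $1$-Lipschitz. The number $\lambda_1(M)$ is a positive eigenvalue of $-\Delta$.

**(B) Regularity** [GKO]. For $t>0$, the operator $e^{t\Delta}$ maps $L^2$ boundedly into $\mathrm{Lip}(M)$. In particular, eigenfunctions are Lipschitz.

**(C) Bochner's inequality.** If $u\in\mathrm{Dom}(\Delta)$ is Lipschitz and $\Delta u\in W^{1,2}$, then $|\nabla u|^2\in W^{1,2}$ and

$$\tfrac12\Delta|\nabla u|^2-\langle\nabla u,\nabla\Delta u\rangle\ge R|\nabla u|^2+\tfrac1n(\Delta u)^2 .$$

On Alexandrov spaces, Bochner's inequality is due to Zhang–Zhu [ZZ2]. The formulation above is that of [EKS] and [Sa, Lemma 3.2]. It applies because $M$ satisfies $\mathrm{CD}(R,n)$ [Pe, ZZ1] and its energy is quadratic.

## 3. The gradient profile

Fix an eigenfunction $f$ with $\Delta f=-\lambda f$ and $\lambda>0$. Put $G=|\nabla f|^2$. By (B) and (C), $G\in W^{1,2}\cap L^\infty$.

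For $\beta\in\mathbb R$, let $u=e^{\beta f}/\beta$, or $u=f$ if $\beta=0$. Then $|\nabla u|^2=e^{2\beta f}G$ and $\Delta u=e^{\beta f}(\beta G-\lambda f)\in W^{1,2}$. The product rule gives

$$\begin{aligned}
\tfrac12e^{-2\beta f}\Delta|\nabla u|^2&=\tfrac12\Delta G+2\beta\langle\nabla f,\nabla G\rangle+2\beta^2G^2-\beta\lambda fG,\\
e^{-2\beta f}\langle\nabla u,\nabla\Delta u\rangle&=\beta\langle\nabla f,\nabla G\rangle+\beta^2G^2-\beta\lambda fG-\lambda G .
\end{aligned}$$

So (C) becomes

$$\tfrac12\Delta G+\beta\langle\nabla f,\nabla G\rangle\ge(R-\lambda)G-\beta^2G^2+\tfrac1n(\beta G-\lambda f)^2. \tag{4}$$

Define the *gradient profile* $\psi:\mathbb R\to[0,\infty)$ by

$$\psi(t)=\inf_{I\ni t}\ \|\nabla f\|_{L^\infty(f^{-1}(I))},$$

where $I$ ranges over open intervals and the norm over a null set is $0$. The function $\psi$ is bounded and upper semicontinuous, and it vanishes outside the compact set $f(M)$. It suffices to use the countably many intervals with rational endpoints, so

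$$|\nabla f|\le\psi(f)\quad\text{a.e.} \tag{5}$$

We say that $p$ *touches $\psi$ from above* at $t_0$ if $p\ge\psi$ near $t_0$ and $p(t_0)=\psi(t_0)$.

**Lemma 4.** *Suppose that a smooth function $p$ touches $\psi$ from above at $t_0$, and that $\psi(t_0)>0$. Then at $t=t_0$,*

$$p^3p''-\lambda t\,pp'+(\lambda-R)p^2\ge\frac{(pp'+\lambda t)^2}{n-1}. \tag{6}$$

*Proof.* Choose a smooth $h:\mathbb R\to\mathbb R$ with $h=p^2+(t-t_0)^4$ near $t_0$ and $h>\psi^2$ on $\mathbb R\setminus\{t_0\}$. This is done by patching with a large constant. Put $W=G-h(f)$, so that $W\le0$ by (5). Since $\Delta (h(f))=h''(f)G-\lambda fh'(f)$, inequality (4) gives

$$\tfrac12\Delta W+\beta\langle\nabla f,\nabla W\rangle\ge E(f,G), \tag{7}$$

where $E$ is the continuous function

$$E(t,g)=(R-\lambda)g-\beta^2g^2+\tfrac1n(\beta g-\lambda t)^2-\tfrac12h''(t)g+\tfrac12\lambda th'(t)-\beta h'(t)g .$$

We claim that $E(t_0,h(t_0))\le0$.

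For every $\varepsilon>0$, the set $A_\varepsilon=\{W>-\varepsilon\}$ has positive measure, by the definition of $\psi(t_0)$ and the continuity of $h$. Almost everywhere on $A_\varepsilon$ we have

$$h(f)-\varepsilon<G\le\psi(f)^2\le h(f).$$

The function $h-\psi^2$ is lower semicontinuous on the compact set $f(M)$ and vanishes only at $t_0$. Hence the essential supremum of $|f-t_0|+|G-h(t_0)|$ over $A_\varepsilon$ tends to $0$ with $\varepsilon$.

If the claim fails, there is therefore a $\delta>0$ such that $E(f,G)\ge\delta$ a.e. on $A_\varepsilon$ for all small $\varepsilon$. Test (7) with $\zeta=(W+\varepsilon)_+$, which satisfies $0\le\zeta\le\varepsilon$ and $\int\zeta>0$:

$$\delta\int\zeta\le\int\Big(-\tfrac12|\nabla\zeta|^2+\beta\zeta\langle\nabla f,\nabla\zeta\rangle\Big)\le\tfrac12\beta^2\int G\zeta^2\le\tfrac12\beta^2\|G\|_\infty\,\varepsilon\int\zeta .$$

This is false for small $\varepsilon$, which proves the claim.

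At $t_0$ we have $h=p^2$, $h'=2pp'$ and $h''=2p'^2+2pp''$. The claim thus reads

$$p^3p''-\lambda t\,pp'+(\lambda-R)p^2\ge\tfrac1n(\beta p^2-\lambda t)^2-(\beta p^2+pp')^2$$

at $t=t_0$, for every $\beta\in\mathbb R$. Let $B$ be the value of $pp'+\lambda t$ at $t_0$, and choose $\beta$ so that $\beta p^2+pp'=-B/(n-1)$ there. Then $\beta p^2-\lambda t=-nB/(n-1)$, and the right side equals $B^2/(n-1)$. ∎

## 4. Proof of Proposition 2

**Step 1: $\psi^4$ is semiconvex.** Let a smooth function $k$ touch $\psi^4$ from above at $t$. If $\psi(t)=0$, then $k$ has a local minimum at $t$, so $k''(t)\ge0$. Otherwise $t\in f(M)$, and Lemma 4 applied to $p=k^{1/4}$ gives, at $t$,

$$\begin{aligned}
\tfrac14k''=3(pp')^2+p^3p''&\ge3(pp')^2+\lambda t\,pp'-(\lambda-R)p^2\\
&\ge-\tfrac1{12}\lambda^2\|f\|_\infty^2-|\lambda-R|\,\|G\|_\infty .
\end{aligned}$$

So $k''(t)>-C$ for a constant $C$ independent of $k$ and $t$.

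It follows that $\psi^4+Ct^2/2$ is convex on $\mathbb R$. Indeed, suppose it exceeded one of its chords $\ell$. By upper semicontinuity, the difference would attain a positive maximum $m$ at an interior point. Then $k=\ell+m-Ct^2/2$ would touch $\psi^4$ from above there, with $k''=-C$, a contradiction.

**Step 2: the Riccati inequality.** By Step 1, $\psi$ is continuous on $\mathbb R$. By (5), it is not identically zero. Let $(a,b)$ be a component of $\{\psi>0\}$. Then $[a,b]\subset f(M)$ and $\psi(a)=\psi(b)=0$.

On $(a,b)$, the function $\psi$ is locally Lipschitz and $\psi'=(\psi^4)'/(4\psi^3)$. So $\psi'$ is locally of bounded variation, and its derivative has nonnegative singular part. The same is then true of

$$\tau:=\frac1{n-1}\Big(\psi'+\frac{\lambda t}{\psi}\Big).$$

By Lebesgue's theorem, $\psi'$ (taken right-continuous) is differentiable at almost every $t_0\in(a,b)$. At such a point, the second-order Taylor polynomial of $\psi$ plus $\eta(t-t_0)^2$ touches $\psi$ from above, for every $\eta>0$. Letting $\eta\to0$ in Lemma 4 shows that $\psi$ itself satisfies (6) a.e.

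We have $(n-1)\psi\tau'=\psi\psi''-\lambda t\psi'/\psi+\lambda$ a.e. Dividing (6) by $(n-1)\psi^2$ therefore gives $\psi\tau'\ge K+\tau^2$ a.e. Since the singular part of $d\tau$ is nonnegative,

$$d\tau\ge(K+\tau^2)\,\frac{dt}{\psi}\quad\text{as measures on }(a,b). \tag{8}$$

**Step 3: change of variable.** For $\varepsilon>0$, put $S_\varepsilon(t)=\int_a^t(\psi+\varepsilon)^{-1}$. By (5) and (A), the function $S_\varepsilon\circ f$ is $1$-Lipschitz. Since $f$ takes the values $a$ and $b$, we get $S_\varepsilon(b)\le D$. Letting $\varepsilon\to0$ gives

$$L:=\int_a^b\frac{dt}{\psi(t)}\le D .$$

Let $v:[0,L]\to[a,b]$ be the inverse of $s(t)=\int_a^t\psi^{-1}$, and put $T=\tau\circ v$. Then $v\in C^1[0,L]$ and $v'=\psi(v)$. So $v'$ vanishes at $0$ and $L$, and is positive and locally Lipschitz in between. Almost everywhere,

$$v''=\psi'(v)\psi(v)=(n-1)Tv'-\lambda v,$$

which is (2). Since $ds=dt/\psi$, inequality (8) is (3). ∎

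## 5. Proof of Proposition 3

**Step 1: integrating (3).** Let $0<x<y<L$ and $r=(y-x)/2$. Then $r<D/2$, so $J(r)>0$. Put $j(s)=J\big(s-\frac{x+y}2\big)$. By (3),

$$d(j^2T)\ge\big(Kj^2+j^2T^2+2jj'T\big)\,ds\ge(Kj^2-j'^2)\,ds=-d(jj').$$

Integrating over $(x,y)$ and dividing by $J(r)^2$ gives

$$T(y-)-T(x+)\ge2T_K(r). \tag{9}$$

**Step 2: the model eigenfunction.** Let $w$ be the eigenfunction in (1). By Sturm–Liouville theory it is unique up to a factor and has exactly one zero, so it is odd. Take $w>0$ on $(0,D/2]$. The identity

$$J(r)^{n-1}w'(r)=\mu\int_r^{D/2}J^{n-1}w$$

shows that $w'\ge0$ and $w'(0)>0$. These properties are evident in the singular case $w=\sin(\sqrt Kr)$.

In particular, $r/w(r)$ is bounded on $(0,D/2]$. Since $v$ is Lipschitz and strictly increasing, we may scale $w$ so that

$$\sup_{0\le x<y\le L}\frac{v(y)-v(x)}{2w\big(\frac{y-x}2\big)}=1. \tag{10}$$

Since $T_K(r)\ge Kr$, there is also a constant $C_0$ with $(n-1)T_K\ge-C_0w$ on $[0,D/2)$.

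**Step 3: the second derivative test.** Fix $c\in(0,1)$ and put $\varphi(r)=cw(r)+\varepsilon r$. By (10), for all small $\varepsilon>0$ the function

$$F(x,y)=v(y)-v(x)-2\varphi\Big(\frac{y-x}2\Big),\qquad0\le x\le y\le L,$$

has a positive maximum. Let it be attained at $(x,y)$. Then $r=(y-x)/2>0$.

Moving $x$ to the right, or $y$ to the left, shows that $v'(x)$ and $v'(y)$ are at least $\varphi'(r)>0$. As $v'(0)=v'(L)=0$, both points are interior. Therefore

$$v'(x)=v'(y)=\varphi'(r).$$

Since $T$ has one-sided limits, $v'$ has one-sided derivatives at every interior point, and they are given by (2). The function $\sigma\mapsto F(x+\sigma,y-\sigma)$ has a maximum at $\sigma=0$, and its first derivative vanishes there. Hence

$$v''(y-)-v''(x+)\le2\varphi''(r).$$

Using (10), (2), (9) and (1) in turn, we obtain

$$\begin{aligned}
2\lambda w(r)&\ge\lambda\big(v(y)-v(x)\big)\\
&=(n-1)\big(T(y-)-T(x+)\big)\varphi'(r)-\big(v''(y-)-v''(x+)\big)\\
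&\ge2(n-1)T_K(r)\varphi'(r)-2\varphi''(r)\\
&=2c\mu\,w(r)+2\varepsilon(n-1)T_K(r)\\
&\ge2(c\mu-C_0\varepsilon)\,w(r).
\end{aligned}$$

Thus $\lambda\ge c\mu-C_0\varepsilon$. Letting $\varepsilon\to0$ and then $c\to1$ gives $\lambda\ge\mu$. This proves Proposition 3, and with it Theorem 1. ∎

## 6. Complements

**Other spaces.** The proof uses only (A)–(C), the Bonnet–Myers bound and $n>1$. It therefore applies unchanged to every compact $\mathrm{RCD}^*(R,n)$ space with real $n>1$ and more than one point, as treated in [JZ].

For completeness, we also derive the other two results stated in the introduction of [QZZ]. No novelty is claimed for these two arguments.

**The Obata theorem.** Let $K=1$. By (1), the derivative of $w\cos^n r-w'\sin r\cos^{n-1}r$ is $(\mu-n)\,w\sin r\cos^{n-1}r$. Hence

$$(\mu-n)\int_0^{D/2}w(r)\sin r\cos^{n-1}r\,dr=w(D/2)\cos^n(D/2).$$

So $\mu>n$ if $D<\pi$. By Theorem 1, $\lambda_1(M)=n$ forces $D=\pi$. The maximal diameter theorem of [ZZ1] then says that $M$ is a spherical suspension over an $(n-1)$-dimensional Alexandrov space of curvature $\ge1$.

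**The Li–Yau estimate.** *If $K=0$ and $u>0$ solves $\partial_tu=\Delta u$ on $M\times[0,\infty)$, then for every $t>0$,*

$$|\nabla\log u|^2-\partial_t\log u\le \frac n{2t}\quad\text{a.e.}$$

We follow [LY2], with a truncation in place of the pointwise maximum principle. By (B), $t\mapsto u(\cdot,t)$ is a smooth curve in $\mathrm{Lip}(M)$ for $t>0$. Put $g=\log u$ and $P=-\Delta g=|\nabla g|^2-\partial_tg$. By (C) applied to $u$, we have $P\in W^{1,2}\cap L^\infty$. So (C) also applies to $g$, and gives

$$\partial_tP=\Delta P-\Delta|\nabla g|^2\le\Delta P+2\langle\nabla g,\nabla P\rangle-\tfrac2nP^2 .$$

For $t>\varepsilon>0$, put $q=n/(2(t-\varepsilon))$ and $\zeta=(P-q)_+$. Since $q'=-\frac2nq^2$,

$$\frac12\frac d{dt}\int\zeta^2\le\int\Big(-|\nabla\zeta|^2+2\zeta\langle\nabla g,\nabla\zeta\rangle-\tfrac2n\zeta(P^2-q^2)\Big)\le\|\nabla g\|_\infty^2\int\zeta^2 .$$

For $t$ close to $\varepsilon$ we have $\zeta=0$. By Gronwall's lemma, $\zeta=0$ for all $t>\varepsilon$. Now let $\varepsilon\to0$. ∎
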